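\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,longtable}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mmf}{\mathit{mmf}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\De}{\Delta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[The Adams--Novikov spectral sequence for $\mmf$]{A short computation of the $\C$-motivic Adams--Novikov spectral sequence for topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{topological modular forms, motivic stable homotopy theory, Adams--Novikov spectral sequence, nilpotence, hidden extension}

\begin{abstract}
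Isaksen, Kong, Li, Ruan, and Zhu determined all differentials and all hidden extensions by $2$, $\eta$, and $\nu$ in the Adams--Novikov spectral sequence for the $\C$-motivic modular forms spectrum $\mmf$. We give a short proof of their theorem. The differentials are forced by the ring structure of the $E_2$-page, by relations in the first nine stable stems, and by the nilpotence of $\kb$. The hidden extensions can then be read off from the differentials.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum $\tmf$ of topological modular forms is a principal source of information about the stable homotopy groups of spheres. Its $\C$-motivic analogue $\mmf$ \cite{GIKR} retains more. A class that is hit by a classical Adams--Novikov differential persists in the homotopy of $\mmf$, where it is annihilated by a power of an element $\tau$.

The $2$-primary homotopy of $\tmf$ was first computed by Hopkins and Mahowald \cite{HM}. Bauer \cite{Bau} gave an account of the Adams--Novikov spectral sequence, using Toda brackets of length up to six, and Bruner and Rognes \cite{BR} gave a complete account of the Adams spectral sequence. Isaksen, Kong, Li, Ruan, and Zhu \cite{IKLRZ} computed the Adams--Novikov spectral sequence for $\mmf$, including all hidden extensions by $2$, $\eta$, and $\nu$. Their proof uses the motivic Adams and algebraic Novikov spectral sequences, Bruner's theorem on squaring operations, and six Toda brackets obtained from Massey products. Carrick, Davies, and van Nigtevecht \cite{CDvN} later obtained the differentials without the Adams spectral sequence, as part of their computation for $\mathit{Tmf}$. They use synthetic Toda brackets of lengths three and four, and they do not determine all of the hidden extensions.

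This article reproves the main theorem of \cite{IKLRZ} inside a single spectral sequence. The proof uses no Massey products and no power operations. It shuffles one Toda bracket, once.

\subsection{Algebraic and topological input}

As in \cite{IKLRZ}, the $E_2$-page is algebraic input, and we do not recompute it. We need only its ring structure, which is recalled in Section \ref{sec:E2}. Apart from the formal properties of $\tau$ in Section \ref{sec:q}, the topological input is as follows.
\begin{enumerate}
\item[(T1)] In the $2$-local stable stems, $2\eta=0$, $\eta\nu=0$, and $4\nu=\eta^3$ \cite[Chapter V]{Toda}.
\item[(T2)] The bracket $\langle\nu,\eta,\nu\rangle$ contains an element $\bar\nu$ such that $\eta\bar\nu=\nu^3$ \cite[Chapter VI]{Toda}.
\item[(T3)] For a ring spectrum $R$, every element in the kernel of $\pi_*R\to MU_*R$ is nilpotent \cite{DHS}.
\end{enumerate}
None of these statements concerns $\tmf$. They replace the Adams $E_2$-page, which \cite{IKLRZ} uses in order to avoid input from the sphere.

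\subsection{Techniques}

Let $g$ be the class that detects $\kb$ in the $20$-stem. By (T3), the spectral sequence converges to zero once $g$ is inverted. In particular, three differentials are needed to remove the copy of $\Z/8$ generated by a high power of $g$. Nilpotence gives no bound on their lengths. However, every differential lowers the exponent of the discriminant $\De$, and this exponent is never negative. So as soon as some power of $\De$ is known to be a permanent cycle, only a few sources are available. We use this count twice, once to find $d_5(\De)$ and once to find a $d_{13}$ and a $d_{23}$. The remaining long differentials follow by elimination.

The closest earlier argument is the vanishing line method of Duan, Kong, Li, Lu, and Wang \cite{DKLLW}, which forces differentials in the same way for the $Q_8$-fixed points of Morava $E$-theory. It rests on an explicit vanishing line, obtained from norms in Real bordism theory; we need no such line. The pairing of $\kb$-families by differentials is also used in \cite{BBPX}, following Pham.

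For hidden extensions we use the linearity of the boundary map $q$ from the homotopy of $\mmf/\tau$ to the homotopy of $\mmf$. This tool is central in both \cite{IKLRZ} and \cite{CDvN}. Our addition is to apply the formula
\[
\tau\kb\cdot\nu\beta=q(\De\cdot\bar\beta),
\]
in which $\bar\beta$ is the reduction of $\beta$ modulo $\tau$, to all generators $\beta$ at once. It shows that the hidden $\nu$ extension on a class is given by the differential on $\De$ times that class. This covers every $\nu$ extension for which \cite{IKLRZ} uses Toda brackets, and it implies the delicate $2$ extension in the $110$-stem.

\subsection{Main results}

The notation in the following theorem is explained in Section \ref{sec:E2}, and the tables are in Section \ref{sec:tables}. The theorem spells out the content of the charts in \cite[Theorem 1.1]{IKLRZ}.

\begin{thm}\label{thm:main}
The $2$-primary Adams--Novikov spectral sequence for $\mmf$ has the following form.
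\begin{enumerate}
\item Its $E_2$-page is $E_2[\tau]$, where $E_2$ is the ring of Section \ref{sec:E2}.
\item We have $d_3(\mu)=\tau h_1^4$ and $d_3(c_6)=\tau c_4h_1^3$, and $d_3$ vanishes on the other ring generators. The classes $g$ and $\De^8$ are permanent cycles. The longer differentials are generated over $\Z[\tau,g,\De^8]$ by those in Table \ref{tab:diff}.
\item The $E_\infty$-page is spanned by the following classes.
\begin{enumerate}
\item The classes $\tau^ng^i\De^{8m}y$, for each value $\tau^\rho g^j\cdot y$ in Table \ref{tab:diff}. Such a class is non-zero if and only if $n<\rho$ or $i<j$.
\item The classes $\tau^nc_4^m\De^kh_1^i$ with $m\ge1$, which are non-zero if and only if $n=0$ or $i\le2$; the non-zero classes $2\tau^nc_6c_4^m\De^k$; and the non-zero classes $8\tau^n\De^k$ with $k$ odd.
\item The classes $g^j\De^kh_1^i$ with $i\ge4$, which are non-zero and annihilated by $\tau$.
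\end{enumerate}
\item Table \ref{tab:hidden} lists all hidden extensions by $2$, $\eta$, and $\nu$, up to multiplication by $\tau$, $g$, and $\De^8$.
\end{enumerate}
\end{thm}

\subsection{Outline}

Section \ref{sec:background} recalls the $E_2$-page and the map $q$. Section \ref{sec:diff} proves parts (2) and (3) of Theorem \ref{thm:main}, and Section \ref{sec:ext} proves part (4). Section \ref{sec:nu} is a brief supplement, which recovers the product formula for the elements $\nu_k$ from \cite{IKLRZ}.

\subsection{Conventions}

Everything is localized or completed at $2$; the choice does not matter, because all groups are finitely generated. Degrees $(s,f,w)$ record stem, filtration, and weight. The symbols $E_r$ and $d_r$ refer to the classical spectral sequence for $\tmf$, except in Theorem \ref{thm:main} and Table \ref{tab:diff}. The symbol $E_\infty$ refers to the motivic one.

\section{Background}\label{sec:background}

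\subsection{The $E_2$-page}\label{sec:E2}

The ring $E_2$ is computed in \cite[Section 7]{Bau}; the relations are collected, in their $K(2)$-local form, in \cite[Section 2]{BG}. Its generators and their degrees $(s,f)$ are
\[
\begin{array}{ccccccccc}
h_1&h_2&\mu&c&d&g&c_4&c_6&\De\\
(1,1)&(3,1)&(5,1)&(8,2)&(14,2)&(20,4)&(8,0)&(12,0)&(24,0).
\end{array}
\]
In \cite{IKLRZ}, the classes $\mu$, $c_4$, and $c_6$ are called $h_1v_1^2$, $P$, and $4a$. The classes $h_1$ and $h_2$ detect the Hopf maps $\eta$ and $\nu$. The relations are
\begin{gather*}
2h_1=4h_2=2\mu=2c=2d=8g=0,\qquad h_2^3=h_1c,\qquad h_2^2d=4g,\\
h_1h_2=2h_2^2=h_2c=c^2=cd=d^2=h_1^2d=0,\qquad (\mu,c_4,c_6)\cdot(h_2,c,d)=0,\\
\mu^2=c_4h_1^2,\qquad c_6h_1=c_4\mu,\qquad c_6\mu=c_4^2h_1,\\
c_4g=\De h_1^4,\qquad c_6g=\De h_1^3\mu,\qquad c_4^3-c_6^2=1728\De.
\end{gather*}

Additively, $E_2$ is a direct sum of cyclic groups on monomials. The \emph{core} monomials are $\De^kg^jx$, where $x$ is one of
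\[
1,\quad h_1,\quad h_1^2,\quad h_1^3,\quad h_2,\quad h_2^2,\quad c,\quad h_1c,\quad d,\quad h_1d,\quad h_2d.
\]
We call $x$ the \emph{shape} and $k$ the \emph{exponent}. A monomial of shape $1$ has infinite order if $j=0$ and order $8$ otherwise. Those of shape $h_2$ have order $4$, and the rest have order $2$. The remaining basis monomials, with $e\in\{0,1\}$, are
\[
c_4^mc_6^e\De^k\ \ (m+e\ge1),\qquad c_4^m\mu^eh_1^i\De^k\ \ (m\ge1,\ e+i\ge1),\qquad g^j\mu^eh_1^i\De^k\ \ (e=1\text{ or }i\ge4).
\]
They have infinite order in filtration $0$ and order $2$ otherwise. This basis shows that multiplication by $g$ is injective in positive filtration.

The motivic $E_2$-page is $E_2[\tau]$. Here $\tau$ has degree $(0,0,-1)$, and a class of $E_2$ has weight $w=(s+f)/2$.

\subsection{Projection to the top cell}\label{sec:q}

Write $\pi=\pi_{*,*}\mmf$. The cofibre $\mmf/\tau^n$ is an $\mmf$-algebra. Projection to its top cell gives a map of right $\pi$-modules
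\[
q_n\colon\pi_{s,w}(\mmf/\tau^n)\to\pi_{s-1,w+n},
\]
whose image is the kernel of $\tau^n$. Put $q=q_1$. The first two facts below express the standard identification of the Adams--Novikov spectral sequence with the $\tau$-Bockstein spectral sequence \cite{GIKR}, \cite{Pst}, \cite[Theorem 9.19]{BHS}. We absorb a universal sign into $q_n$.

\begin{enumerate}
\item[(Q1)] The ring $\pi_{*,*}(\mmf/\tau)$ is $E_2$. Write $\bar\beta\in E_2$ for the reduction of $\beta\in\pi$, and call $\beta$ a lift of $\bar\beta$. A class $x\in E_2$ survives to $E_{2n+1}$ if and only if $q(x)=\tau^{n-1}\beta$ for some $\beta$. In that case $d_{2n+1}(x)=\bar\beta$, and the motivic differential has value $\tau^n\bar\beta$. Moreover, $x$ then comes from a class $\hat x$ in $\pi_{*,*}(\mmf/\tau^n)$, and one may take $\beta=q_n(\hat x)$.
\item[(Q2)] The kernel of $q$ is the group $Z\subseteq E_2$ of permanent cycles. Let $B_r\subseteq Z$ consist of the classes that vanish in $E_{r+1}$, with $B_1=0$. The filtration of $\pi_{s,w}$ by divisibility by $\tau$ is finite, and its $n$th quotient is $Z/B_{2n+1}$ in degree $(s,\,2w-s+2n)$. These quotients form the motivic $E_\infty$-page. Inverting $\tau$ in $\pi$ gives $\pi_*\tmf[\tau^{\pm1}]$.
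\item[(Q3)] The reduction of $q_n$ modulo $\tau^n$ is a derivation of $\pi_{*,*}(\mmf/\tau^n)$.
\end{enumerate}
The third fact is Burklund's Leibniz rule, which holds for every synthetic ring spectrum; see \cite[Section 1.3.2]{CDvN}. Our $\tau$ is the square of the element called $\tau$ there.

\subsection{Hidden extensions}

\begin{defn}[{\cite[Definition 4.1.2]{Isa}}]\label{def:hidden}
Let $a$ detect $\alpha$. There is a hidden $\alpha$ extension from $x$ to $x'$ if $ax=0$ in $E_\infty$, if $x$ detects some $\beta$ for which $x'$ detects $\alpha\beta$, and if $x'$ does not detect $\alpha\beta'$ for any $\beta'$ of higher filtration than $\beta$.
\end{defn}

As usual, we list hidden extensions only on the spanning classes of $E_\infty$, and only up to odd multiples.

\section{Differentials}\label{sec:diff}

\begin{thm}
Parts (2) and (3) of Theorem \ref{thm:main} hold.
\end{thm}

\begin{proof}
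The propositions of this section determine all classical differentials, and (Q1) converts them into motivic differentials. They show that $Z$ is spanned by the values of $d_3$, the classes annihilated by $g$ in $E_5$, and the classes $g^i\De^{8m}y$ with $y$ as in Table \ref{tab:diff}. Part (3) then follows from (Q2).
\end{proof}

\subsection{$d_3$ differentials}

\begin{prop}\label{prop:d3}
We have $d_3(\mu)=h_1^4$ and $d_3(c_6)=c_4h_1^3$. The other generators of $E_2$ are $d_3$-cycles.
\end{prop}

\begin{proof}
By (T1), $\eta^4=0$, and only $\mu$ can hit $h_1^4$. The possible values of $d_3$ on $c_4$, $\De$, and $g$ are $\mu h_1^2$, $c_4^2\mu h_1^2$, and $c_4\mu h_1^6$. Taken in this order, each is excluded because it is not a $d_3$-cycle. The possible value $c_4h_1^5$ on $d$ is excluded by $c_4d=0$, and there is no possible value on $h_1$, $h_2$, or $c$. The relation $c_6h_1=c_4\mu$ gives $d_3(c_6)$.
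\end{proof}

Thus $E_5$ is the direct sum of the core and the span of the classes $c_4^m\De^kh_1^i$ ($m\ge1$, $i\le2$) and $2c_6c_4^m\De^k$. The second summand is annihilated by $g$. Since $E_5$ vanishes in stems $7$, $13$, and $19$, the classes $c$, $d$, and $g$ have lifts $\epsilon$, $\kappa$, and $\kb$ in $\pi$. The Hopf maps give lifts $\eta$ and $\nu$ of $h_1$ and $h_2$. We use the same names for the images of these elements in $\pi_*\tmf$.

\begin{lem}\label{lem:relations}
In $\pi$ we have $2\eta=0$, $\eta\nu=0$, $4\nu=\tau\eta^3$, and $\epsilon\kappa=\tau\eta^2\kb$.
\end{lem}

\begin{proof}
The relations $2\eta=0$, $\eta\nu=0$, $\nu^3=\eta\epsilon$, and $\nu^2\kappa=4\kb$ hold modulo $\tau$, and $E_5$ has nothing in higher filtration in these stems. Nothing is hit in the $3$-stem, so $4\nu=\tau\eta^3$ follows from (T1). For the last relation we repeat an argument from \cite{IKLRZ}. The product $\eta\epsilon\kappa=\nu^3\kappa=4\nu\kb=\tau\eta^3\kb$ is non-zero, since $h_1^3g$ is not in $B_3$. As $cd=0$, it follows that $\epsilon\kappa$ is a non-zero multiple of $\tau$. The only such element in its degree is $\tau\eta^2\kb$.
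\end{proof}

\subsection{Inverting $g$}

\begin{lem}\label{lem:g}
For odd $r\ge5$, the map $g\colon E_r^{s,f}\to E_r^{s+20,f+4}$ is surjective if $f\ge0$ and injective if $f\ge r-2$. In particular, $d_r(x)=0$ if and only if $d_r(gx)=0$.
\end{lem}

\begin{proof}
This is clear for $r=5$. Assume it for $r$. If $gx$ is a $d_r$-cycle then so is $x$, which gives surjectivity on $E_{r+2}$. Suppose that $x$ has filtration at least $r$ and that $gx=d_r(z)$. Then $z$ has filtration at least $4$, so $z=gz'$, and $x=d_r(z')$. This gives injectivity on $E_{r+2}$.
\end{proof}

It therefore suffices to compute the spectral sequence $g^{-1}E_r$ for $r\ge5$. Its first page consists of the monomials $\De^kg^jx$ with $k\ge0$ and $j$ any integer. Both $\De$ and $g$ have weight $12$ and stem divisible by $4$. The eleven shapes have distinct values of $(s\bmod4,\ w\bmod12)$, so each degree contains at most one monomial.

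A differential $d_{2\rho+1}$ from shape $x$ to shape $x'$ requires
\[
s(x')\equiv s(x)-1\pmod 4,\qquad \rho\equiv w(x')-w(x)\pmod{12},
\]
and the degrees then determine the drop in exponent. Table \ref{tab:shapes} lists the solutions. Note that the exponent always drops.

We divide each cyclic group into its composition factors, and we call the set of $g$-power multiples of one factor a \emph{family}. For example, $1$, $2$, and $4$ name the three families of shape $1$ and exponent $0$. The element $\kb$ of $\pi_*\tmf$ has positive filtration, so it is nilpotent by (T3). Hence some power of $g$ is hit, and $g^{-1}E_r=0$ for large $r$. In other words, \emph{every family is either the source or the target of exactly one differential}.

\begin{lem}\label{lem:split}
Suppose that $\De^n$ survives to $E_R$. For $5\le r<R$, the complex $g^{-1}E_r$ is the direct sum of its subcomplex of exponents less than $n$ and the isomorphic images of that subcomplex under the powers of $\De^n$.
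\end{lem}

\begin{proof}
The decomposition holds additively for $r=5$. The differential respects it, because it lowers exponents and commutes with $\De^n$. So the decomposition passes to the next page.
\end{proof}

\begin{lem}\label{lem:unit}
The families $4$, $2$, and $1$ are hit, by differentials of increasing length, from three different families among
\[
\De^{1+5i}h_2d,\qquad \De^{3+5i}h_1c,\qquad \De^{5+5i}h_1\qquad(i\ge0).
\]
If $\De^n$ is a permanent cycle, then these three families have exponent less than $n$.
\end{lem}

\begin{proof}
The families $4$, $2$, and $1$ consist of permanent cycles, so they must be hit. Table \ref{tab:shapes} gives the possible sources, and each source lies in a group of order $2$. The last claim follows from Lemma \ref{lem:split}.
\end{proof}

\subsection{$d_5$ and $d_7$ differentials}

The class $\De$ lifts to $\mmf/\tau^2$, and we keep its name there.

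\begin{prop}\label{prop:d5}
$(24,0,12)$ After replacing $g$ and $\kb$ by an odd multiple, we have $q_2(\De)=\nu\kb$. Consequently, $q(\De)=\tau\nu\kb$ and $d_5(\De)=h_2g$.
\end{prop}

\begin{proof}
The group $\pi_{23,14}$ is assembled from $h_2g$ and $\tau h_1^3g$. By Lemma \ref{lem:relations}, it is cyclic of order $8$ on $\nu\kb$. So $q_2(\De)=u\nu\kb$ for an integer $u$, and we must show that $u$ is odd. Suppose that $u$ is even.

We claim that $\De^8$ is then a permanent cycle. By (Q3), $q_2(\De^4)\equiv4u\De^3\nu\kb=0$ modulo $\tau^2$. Thus $\De^4$ survives to $E_9$, and so to $E_{19}$ by Table \ref{tab:shapes}. Lift it to $\mmf/\tau^9$. The element $q_9(\De^4)$ lies in $\pi_{95,57}$. This group is annihilated by $2$, because $E_2^{95,19}$ is, and because $E_5$ has nothing in higher filtration. By (Q3) again, $q_9(\De^8)\equiv2\De^4q_9(\De^4)=0$ modulo $\tau^9$. So $\De^8$ survives to $E_{37}$. A later differential would lower the exponent by at least $9$, which proves the claim.

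Next, $d_5(\De h_2)=uh_2^2g=0$, so $\De h_2$ is a permanent cycle by Table \ref{tab:shapes}. Hence $\De h_2d$ and $\De^3h_1c=(\De h_2)^3$ are permanent cycles. Of the sources in Lemma \ref{lem:unit} with exponent less than $8$, only $\De^5h_1$ and $\De^6h_2d$ remain. Three are needed, so we have a contradiction.
\end{proof}

The Leibniz rule now gives all $d_5$ differentials. The next argument is due to \cite{CDvN}.

\begin{prop}\label{prop:d7}
If $ak\equiv4\pmod8$, then $d_7(a\De^k)=\De^{k-1}h_1^3g$. If $ak\equiv0\pmod 8$, then $d_7(a\De^k)=0$.
\end{prop}

\begin{proof}
By (Q3), $q_2(a\De^k)\equiv ak\De^{k-1}\nu\kb$ modulo $\tau^2$. Apply $4\nu=\tau\eta^3$ and (Q1).
\end{proof}

By Table \ref{tab:shapes}, no other shape supports a $d_7$. The families in $g^{-1}E_9$ are therefore
\begin{gather*}
\De^kh_1,\ \ \De^kh_1^2,\ \ \De^kc,\ \ \De^kh_1d\ \ (\text{all }k),\qquad \De^kh_1c\ \ (k\text{ odd}),\qquad \De^kd\ \ (k\text{ even}),\\
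\De^{8m},\qquad 2\De^{4m},\qquad 2\De^{4m+3}h_2,\qquad \De^{8m+7}h_1^3.
\end{gather*}

\subsection{Some $d_9$ and $d_{11}$ differentials}

\begin{lem}\label{lem:toda}
In $\pi_*\tmf$ we have $\epsilon\kb^2=0$ and $\eta^2\kb^3=0$.
\end{lem}

\begin{proof}
Nothing can hit $h_2^3$, so $\nu^3\ne0$ in $\pi_9\tmf$. By (T2), the image of $\bar\nu$ is a non-zero torsion element of $\pi_8\tmf$, so it is $\epsilon$. Proposition \ref{prop:d5} gives $\kb\nu=0$ in $\pi_*\tmf$. Therefore
\[
\kb\epsilon\in\kb\langle\nu,\eta,\nu\rangle=\pm\langle\kb,\nu,\eta\rangle\nu.
\]
So $\kb\epsilon$ is a multiple of $\nu$, and it is annihilated by $\kb$. Finally, $\eta^2\kb^3=\epsilon\kappa\kb^2$ by Lemma \ref{lem:relations}.
\end{proof}

\begin{prop}\label{prop:d9}
There are the following non-zero differentials, where the congruences are modulo $4$.
\begin{enumerate}
\item $d_9(\De^kh_1)=\De^{k-2}cg^2$ for $k\equiv2,3$, and $d_9(\De^kh_1^2)=\De^{k-2}h_1cg^2$ for $k\equiv3$.
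\item $d_{11}(\De^kh_1d)=\De^{k-2}h_1^2g^3$ for $k\equiv2,3$, and $d_{11}(\De^kd)=\De^{k-2}h_1g^3$ for $k\equiv2$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:toda}, the classes $cg^2$ and $h_1^2g^3$ are hit. They have filtrations $10$ and $14$, so Table \ref{tab:shapes} forces $d_9(\De^2h_1)=cg^2$ and $d_{11}(\De^2h_1d)=h_1^2g^3$.

Write $d_9(\De^kh_1)=a_k\De^{k-2}cg^2$ with $a_k\in\Z/2$. Then $a_0=a_1=0$ and $a_2=1$. Apply the Leibniz rule to $\De^ih_1\cdot\De^jh_1=h_1\cdot\De^{i+j}h_1$. The families of shape $h_1c$ and odd exponent are non-zero in $g^{-1}E_9$, so $a_{i+j}=a_i+a_j$ whenever $i+j$ is odd. Thus $a_{k+1}=a_k$ for even $k$, and $a_{k+2}=a_k+1$ for odd $k$. It follows that $a_k=1$ exactly when $k\equiv2,3$. Multiplication by $h_1$ completes (1).

Since $\De^2d$ survives to $E_{11}$, division by $h_1$ gives $d_{11}(\De^2d)=h_1g^3$. For $i\equiv0,1$, the class $\De^ih_1$ survives to $E_{23}$ by Table \ref{tab:shapes}. Multiplication by it gives $d_{11}(\De^{i+2}h_1d)=\De^ih_1^2g^3$. This value is non-zero, because no shorter differential hits the shape $h_1^2$. Dividing by $h_1$ when $i\equiv0$ completes (2).
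\end{proof}

The families that are not yet accounted for are the following, for $m\ge0$:
\begin{equation}\label{eq:list}
\begin{gathered}
\De^{8m},\qquad \De^{8m+7}h_1^3,\\
\De^{4m}\cdot\{\,2,\ \ d,\ \ h_1d,\ \ \De h_1,\ \ \De h_1d,\ \ \De^2h_1^2,\ \ \De^2c,\ \ \De^3c,\ \ \De^3h_1c,\ \ 2\De^3h_2\,\}.
\end{gathered}
\end{equation}
Every further differential joins two of them.

\subsection{The remaining differentials}

\begin{prop}\label{prop:d23}
We have $d_{13}(\De^3h_1c)=2g^4$ and $d_{23}(\De^5h_1)=g^6$. No differential has length greater than $23$.
\end{prop}

\begin{proof}
The class $\De^8$ survives to $E_{19}$ by Proposition \ref{prop:d7} and Table \ref{tab:shapes}, and $d_{19}(\De^{16})=2\De^8d_{19}(\De^8)=0$. A longer differential on $\De^{16}$ would hit the shape $h_1d$ in exponent $7$ or $2$, or one of the shapes $h_2$ and $h_1^3$ in exponent $10$, $5$, or $0$. None of these occurs in \eqref{eq:list}. So $\De^{16}$ is a permanent cycle.

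The only sources in Lemma \ref{lem:unit} that occur in \eqref{eq:list} and have exponent less than $16$ are $\De^3h_1c$ and $\De^5h_1$. They must hit the families $2$ and $1$, in this order. After that, the ring $g^{-1}E_{25}$ is zero.
\end{proof}

\begin{prop}\label{prop:rest}
The class $\De^8$ is a permanent cycle. The other differentials are the $\De^8$-power multiples of
\begin{enumerate}
\item $d_9(\De^kc)=\De^{k-2}h_1dg^2$ for $k=2,3,6,7$;
\item $d_{13}(2\De^kh_2)=\De^{k-3}dg^3$ for $k=3,7$, and $d_{13}(\De^7h_1c)=2\De^4g^4$;
\item $d_{23}(\De^6h_1^2)=\De h_1g^6$ and $d_{23}(\De^7h_1^3)=\De^2h_1^2g^6$.
\end{enumerate}
\end{prop}

\begin{proof}
At each step we compare \eqref{eq:list} with the entries of length at most $23$ in Table \ref{tab:shapes}.

The classes $\De h_1$ and $\De^4d$ have no possible targets, so they are permanent cycles. The product $\De^3h_1c=\De h_1\cdot\De^2c$ supports a differential. Hence so does $\De^2c$, and its only possible target is $h_1d$.

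The families $\De h_1$, $\De h_1\cdot d$, and $\De h_1\cdot\De^4d$ consist of permanent cycles, so they are hit. Their only possible sources are $\De^6h_1^2$, $\De^3c$, and $\De^7c$ respectively. The family $d$ is hit by $2\De^3h_2$ or by $\De^5h_1d$, and we have just seen that the latter is a target.

The family $\De^6c$ could be hit only by $\De^{11}h_1c$. That family supports a $d_{13}$, by Proposition \ref{prop:d23} and Lemma \ref{lem:split} with $n=8$ and $R=19$. So $\De^6c$ is a source, and its only possible target is $\De^4h_1d$. This was also the only possible target for $\De^8$, so $\De^8$ is a permanent cycle.

By Lemma \ref{lem:split}, we may now restrict to exponents less than $8$. Six families are left:
\[
2\De^4,\qquad \De^2h_1^2,\qquad \De^4d,\qquad \De^7h_1c,\qquad \De^7h_1^3,\qquad 2\De^7h_2.
\]
The first can be joined only to the fourth, and the second only to the fifth. So the third is joined to the sixth.
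\end{proof}

\section{Hidden extensions}\label{sec:ext}

In this section we lift the classes of $E_\infty$ to $\pi$ and compute the products of the lifts with $2$, $\eta$, and $\nu$. This establishes the hidden extensions and excludes all others at the same time. Odd multiples are suppressed throughout the section.

\subsection{Homotopy elements}

\begin{lem}\label{lem:kb}
Consider $\kb\colon\pi_{s,w}\to\pi_{s+20,w+12}$.
\begin{enumerate}
\item If $2w>s$, this map is injective, and so is the induced map on $E_\infty$.
\item If $2w\ge s$, it maps the multiples of $\tau$ onto the multiples of $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the filtration in (Q2). Its $0$th quotient is a subgroup of $E_2$, where $g$ is injective in positive filtration. For $n\ge1$, its $n$th quotient is the group of permanent cycles in $E_{2n+3}$ in filtration $2w-s+2n$, and Lemma \ref{lem:g} applies.
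\end{proof}

Each entry of Table \ref{tab:diff} comes from a classical differential $d_{2\rho+1}(z)=g^jy$. We call $y$ a \emph{generator}, and we write $z(y)$, $\rho(y)$, and $j(y)$ for the associated data.

\begin{lem}\label{lem:lift}
Each generator $y$ has a lift $[y]$ such that
\begin{equation}\label{eq:lift}
q(z(y))=\tau^{\rho(y)-1}\kb^{j(y)}[y].
\end{equation}
In particular, $\tau^{\rho(y)}\kb^{j(y)}[y]=0$.
\end{lem}

\begin{proof}
Start with any lift. By (Q1) and (Q2), the two sides of \eqref{eq:lift} differ by $\tau^{\rho(y)-1}\gamma$, where $\gamma$ is a multiple of $\tau$. By Lemma \ref{lem:kb}, $\gamma=\kb^{j(y)}\gamma'$ for a multiple $\gamma'$ of $\tau$. Adjust the lift by $\gamma'$.
\end{proof}

\begin{lem}\label{lem:v1}
The classes in parts (3b) and (3c) of Theorem \ref{thm:main} have lifts whose products with $2$, $\eta$, $\nu$, and powers of $\tau$ vanish whenever the corresponding products in $E_\infty$ vanish.
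\end{lem}

\begin{proof}
For $i\ge4$, put $[g^j\De^kh_1^i]=q(g^j\De^kh_1^{i-4}\mu)$. These elements are annihilated by $\tau$. By linearity, they are annihilated by $2$ and $\nu$, and multiplication by $\eta$ increases $i$.

Let $b$ be one of $c_4^m\De^k$, $2c_6c_4^m\De^k$, and $8\De^k$. Then $gb=d_3(x)$, where $x=c_4^{m-1}\De^{k+1}\mu$ in the first case and $x=0$ in the others. By Lemma \ref{lem:kb}(2), there is a lift $[b]$ with $\kb[b]=q(x)$. Since $h_2x=0$, Lemma \ref{lem:kb}(1) gives $\nu[b]=0$. It also gives $\eta[b]=0$ when $x=0$. In the first case we lift $h_1^ib$ to $\eta^i[b]$, and we have $2\eta[b]=0$ and $\tau\eta^3[b]=4\nu[b]=0$.
\end{proof}

One element will need separate attention. Put
\[
\theta=\tau^{10}\kb^5[\De^2h_1^2]\in\pi_{150,76}.
\]
It is non-zero, and $\kb\theta=q(\De^7h_1^3)$. So $2\theta=0$ by Lemma \ref{lem:kb}.

\subsection{Extensions by $\nu$}

\begin{prop}\label{prop:nu}
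Let $y$ be a generator. If $\De y$ is a permanent cycle, then $\nu[y]=0$. Otherwise $\De y=z(y')$ for a generator $y'$, and
\[
\nu[y]=\tau^{\rho(y')-2}\kb^{j(y')-1}[y'].
\]
When $y$ is $\De^6h_2$ or $2\De^6h_2$, we assert this only modulo $\theta$.
\end{prop}

\begin{proof}
Let $\gamma$ be the difference between $\nu[y]$ and its asserted value. Since $d_5(\De y)=gh_2y$, both terms reduce to $h_2y$, so $\gamma$ is a multiple of $\tau$. By Proposition \ref{prop:d5},
\[
\tau\kb\cdot\nu[y]=q(\De)\,[y]=q(\De y),
\]
so \eqref{eq:lift} gives $\tau\kb\gamma=0$. Hence $\kb\gamma=q(x)$, where $x$ has the same stem as $\De y$ and filtration greater by $2$. Also, $x$ is a $d_3$-cycle, because $q(x)$ is a multiple of $\tau$.

If $x$ is a permanent cycle, then $\gamma=0$ by Lemma \ref{lem:kb}. Otherwise the degree of $x$ contains a core monomial that supports a differential. The only shapes whose stems agree modulo $4$ and whose weights differ by $1$ modulo $12$ are $h_2$ and $h_1^3$. So this monomial is $\De^7h_1^3$, the generator $y$ is a multiple of $\De^6h_2$, and $\gamma=\theta$.
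\end{proof}

\subsection{Extensions by $2$ and $\eta$}

Let $\alpha$ be $2$ or $\eta$, and let $a=\bar\alpha$ be $2$ or $h_1$. The next lemma shows that the method of \cite{IKLRZ} for finding such extensions loses almost no information.

\begin{lem}\label{lem:sparse}
Let $y$ be a generator. Table \ref{tab:room} lists all generators $y'$ such that a class $\tau^ng^iy'$ with $n\ge1$ is non-zero in the stem and weight of $\kb\alpha[y]$. No other multiples of $\tau$ occur there. We have $n+\rho(y)\le\rho(y')$, except in the two rows marked $*$.
\end{lem}

\begin{proof}
A non-zero multiple of $\tau$ in this degree has filtration at least $6$, so it is of type (3a). Its stem and weight give
\[
s(y')\equiv s(y)+s(a)\pmod4,\qquad n\equiv w(y')-w(y)-w(a)\pmod{12}.
\]
Lemma \ref{lem:kb}(1) gives $n<\rho(y')$. By Table \ref{tab:diff}, $\rho(y')$ is at most $11$ for the shapes $1$, $h_1$, and $h_1^2$; at most $6$ for $d$; at most $4$ for $c$, $h_1c$, and $h_1d$; equal to $3$ for $h_1^3$; and equal to $2$ for $h_2$, $h_2^2$, and $h_2d$. With the weights in Table \ref{tab:shapes}, this leaves the pairs of shapes in Table \ref{tab:room}, and the pair $(c,1)$ with $\alpha=2$ and $n=7$. The degrees determine the drop in exponent, and Table \ref{tab:room} retains the exponents for which $y$ and $y'$ are generators and $n<\rho(y')$. The extra pair would require $y=\De^3c$, which is not a generator.
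\end{proof}

If $y$ has shape $1$, the lemma shows that $gy$ has only one lift, so every lift of $y$ satisfies \eqref{eq:lift}. For these generators we may therefore arrange that $[2y]=2[y]$. The lemma also shows that $2\kb[4\De^k]=0$. So these generators and their multiples support no hidden $2$ extensions.

In all other cases, the product $ay$ in $E_2$ is a generator, or $\De^kh_1^4$, or zero. So $[ay]$ is defined if we put $[0]=0$.

\begin{prop}\label{prop:2eta}
Let $y$ be a generator. If $\alpha=2$, assume that $y$ does not have shape $1$ and is not $\De^4d$. If $a\cdot z(y)=z(y')$ for a generator $y'$ with $\rho(y')>\rho(y)$, then
\[
\alpha[y]=[ay]+\tau^{\rho(y')-\rho(y)}\kb^{j(y')-j(y)}[y'].
\]
Otherwise $\alpha[y]=[ay]$. When $\alpha=2$ and $y=\De^6h_2^2$, we assert this only modulo $\theta$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:kb}(1), we may invert $\kb$. Write $z$, $\rho$, and $j$ for the data of $y$, and multiply both sides by $\tau^{\rho-1}\kb^j$. The left side becomes $q(az)$ by linearity. So does the right side, for the following reason. If $ag^jy$ is non-zero in $E_{2\rho+1}$, then $az=z(ay)$, and \eqref{eq:lift} applies to $ay$. If it is zero, then $\tau^{\rho-1}[ay]=0$ after inverting $\kb$. In that case $az$ is either a permanent cycle or the source $z(y')$ of a longer differential, and \eqref{eq:lift} applies to $y'$.

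The difference of the two sides is therefore a multiple of $\tau$ that is annihilated by $\tau^{\rho-1}$. If it is non-zero, it is detected by a class from Table \ref{tab:room} for which $n+\rho-1$ is at least the last entry of the row. Only the marked rows have this property. One is excluded by hypothesis, and the other gives $\theta$.
\end{proof}

\begin{prop}\label{prop:110}
$(110,2,56)$ We have $2[\De^4d]=\tau^6\kb^3[\De^2h_1^2]$.
\end{prop}

\begin{proof}
Proposition \ref{prop:2eta} gives $2[2\De^6h_2]=\tau[\De^6h_1^3]$. Multiply by $\nu$ and apply Proposition \ref{prop:nu} to both sides. Since $2\theta=0$, the result is $2\tau^4\kb^2[\De^4d]=\theta$. So $2[\De^4d]$ is non-zero, and Table \ref{tab:room} leaves only one possible value.
\end{proof}

It follows that $[\De^6h_2^2]$ has order $8$ and that $\theta=4[\De^6h_2^2]$. So the ambiguities by $\theta$ in Propositions \ref{prop:nu} and \ref{prop:2eta} only change the answers by odd multiples.

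\begin{thm}
Part (4) of Theorem \ref{thm:main} holds.
\end{thm}

\begin{proof}
Choose a lift $M$ of $\De^8$, and lift $\tau^ng^i\De^{8m}y$ to $\tau^n\kb^iM^m[y]$. By Lemma \ref{lem:lift}, this lift vanishes whenever the class vanishes in $E_\infty$. Together with the lifts of Lemma \ref{lem:v1}, these elements span $\pi$ compatibly with its filtration, and we have computed all of their products with $2$, $\eta$, and $\nu$.

Apart from Proposition \ref{prop:110}, a term divisible by $\tau$ occurs in $\nu[y]$ exactly when $\De y$ supports a differential longer than $d_5$. It occurs in $\alpha[y]$ exactly when $a\cdot z(y)$ supports a longer differential than $z(y)$ does. Reading these cases from Table \ref{tab:diff} gives Table \ref{tab:hidden}, with two adjustments.

First, one product has two terms:
\[
\eta[\De^4c]=[\De^4h_1c]+\tau^7\kb^4[\De h_1].
\]
The second term becomes a hidden extension exactly when the first term vanishes, which happens after multiplication by $\tau^2\kb$.

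Second, we have
\[
\eta[\De^2h_2d]=\tau^3\kb^2[\De h_1^2]=\eta\cdot\tau^3\kb^2[\De h_1].
\]
So the last condition of Definition \ref{def:hidden} excludes a hidden $\eta$ extension on $\De^2h_2d$. The difference of the two sources is annihilated by $\eta$, so it contributes no extension either.

Except for this relation and its multiples, the non-zero products of distinct lifts with any one of $2$, $\eta$, and $\nu$ are detected by distinct spanning classes. So leading terms cannot cancel in a sum, and there are no further hidden extensions.
\end{proof}

\section{The elements $\nu_k$}\label{sec:nu}

The product formula of \cite{IKLRZ} also has a short proof. It is the proof given there, except that using $q_2$ in place of $q$ removes a division into cases. The reduction of $q_2(\De^{k+1})$ is $(k+1)\De^kh_2g$. By Lemma \ref{lem:kb}, there is a unique element $\nu_k$ of $\pi_{24k+3,12k+2}$ such that $\kb\nu_k=q_2(\De^{k+1})$. In particular, $\nu_0=\nu$.

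\begin{prop}
We have $\nu_j\nu_k=(k+1)\nu_{j+k}\nu$ and $\nu_{k+8}=\nu_kM$. In particular, $\nu_4\nu_6=\nu\nu_2M$.
\end{prop}

\begin{proof}
By (Q3), $\kb\nu_k=(k+1)\kb\De^k\nu$ in $\pi_{*,*}(\mmf/\tau^2)$. We may cancel $\kb$, because $g$ is injective on $E_2$ in filtration $1$ and on $E_2/B_3$ in filtration $3$. Hence
\[
\kb\nu_j\nu_k=q_2(\De^{j+1}\nu_k)=(k+1)\,q_2(\De^{j+k+1}\nu)=(k+1)\kb\nu_{j+k}\nu.
\]
Since $E_2^{192,2}=0$, the element $M$ reduces to $\De^8$ modulo $\tau^2$, so $\kb\nu_kM=q_2(\De^{k+9})=\kb\nu_{k+8}$. Now cancel $\kb$ using Lemma \ref{lem:kb}. Finally, $\nu_4\nu_6=7\nu_2M\nu=-7\nu\nu_2M$, and $8\nu=0$.
\end{proof}

\section{Tables}\label{sec:tables}

\begin{longtable}{lll}
\caption{Shapes and possible differentials. An entry $x'\,(r,e)$ means that a $d_r$ can hit the shape $x'$, lowering the exponent by $e$. All other possibilities are obtained by adding positive multiples of $(24,5)$ to $(r,e)$.\label{tab:shapes}}\\
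\toprule
shape & $(s,f,w)$ & possible targets\\
\midrule\endfirsthead
\bottomrule\endfoot
$1$ & $(0,0,0)$ & $h_2\,(5,1)$,\quad $h_1^3\,(7,1)$,\quad $h_1d\,(19,4)$\\
$c$ & $(8,2,5)$ & $h_1d\,(9,2)$,\quad $h_2\,(19,4)$,\quad $h_1^3\,(21,4)$\\
\midrule
$h_1$ & $(1,1,1)$ & $c\,(9,2)$,\quad $1\,(23,5)$\\
$h_1c$ & $(9,3,6)$ & $1\,(13,3)$,\quad $c\,(23,5)$\\
$h_2d$ & $(17,3,10)$ & $1\,(5,1)$,\quad $c\,(15,3)$\\
\midrule
$h_1^2$ & $(2,2,2)$ & $h_1c\,(9,2)$,\quad $h_2d\,(17,4)$,\quad $h_1\,(23,5)$\\
$h_2^2$ & $(6,2,4)$ & $h_1c\,(5,1)$,\quad $h_2d\,(13,3)$,\quad $h_1\,(19,4)$\\
$d$ & $(14,2,8)$ & $h_2d\,(5,1)$,\quad $h_1\,(11,2)$,\quad $h_1c\,(21,4)$\\
\midrule
$h_2$ & $(3,1,2)$ & $h_2^2\,(5,1)$,\quad $d\,(13,3)$,\quad $h_1^2\,(25,5)$\\
$h_1^3$ & $(3,3,3)$ & $h_2^2\,(3,1)$,\quad $d\,(11,3)$,\quad $h_1^2\,(23,5)$\\
$h_1d$ & $(15,3,9)$ & $h_1^2\,(11,2)$,\quad $h_2^2\,(15,3)$,\quad $d\,(23,5)$\\
\end{longtable}

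\begin{longtable}{lllll}
\caption{Motivic differentials of length at least $5$, for $0\le k\le7$. Each value is written as $\tau^\rho g^j\cdot y$.\label{tab:diff}}\\
\toprule
$r$ & $z$ & range & $d_r(z)$ & proof\\
\midrule\endfirsthead
\bottomrule\endfoot
$5$ & $a\De^k$ & $a\in\{1,2\}$, $ak\not\equiv0\bmod4$ & $\tau^2g\cdot ak\De^{k-1}h_2$ & \ref{prop:d5}\\
$5$ & $\De^kh_2$ & $k$ odd & $\tau^2g\cdot\De^{k-1}h_2^2$ & \ref{prop:d5}\\
$5$ & $\De^kh_2^2$ & $k$ odd & $\tau^2g\cdot\De^{k-1}h_1c$ & \ref{prop:d5}\\
$5$ & $\De^kd$ & $k$ odd & $\tau^2g\cdot\De^{k-1}h_2d$ & \ref{prop:d5}\\
$5$ & $\De^kh_2d$ & $k$ odd & $\tau^2g^2\cdot4\De^{k-1}$ & \ref{prop:d5}\\
$7$ & $a\De^k$ & $a\in\{1,2,4\}$, $ak\equiv4\bmod8$ & $\tau^3g\cdot\De^{k-1}h_1^3$ & \ref{prop:d7}\\
$9$ & $\De^kh_1$ & $k=2,3,6,7$ & $\tau^4g^2\cdot\De^{k-2}c$ & \ref{prop:d9}\\
$9$ & $\De^kh_1^2$ & $k=3,7$ & $\tau^4g^2\cdot\De^{k-2}h_1c$ & \ref{prop:d9}\\
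$9$ & $\De^kc$ & $k=2,3,6,7$ & $\tau^4g^2\cdot\De^{k-2}h_1d$ & \ref{prop:rest}\\
$11$ & $\De^kd$ & $k=2,6$ & $\tau^5g^3\cdot\De^{k-2}h_1$ & \ref{prop:d9}\\
$11$ & $\De^kh_1d$ & $k=2,3,6,7$ & $\tau^5g^3\cdot\De^{k-2}h_1^2$ & \ref{prop:d9}\\
$13$ & $2\De^kh_2$ & $k=3,7$ & $\tau^6g^3\cdot\De^{k-3}d$ & \ref{prop:rest}\\
$13$ & $\De^kh_1c$ & $k=3,7$ & $\tau^6g^4\cdot2\De^{k-3}$ & \ref{prop:d23}, \ref{prop:rest}\\
$23$ & $\De^kh_1^{k-4}$ & $k=5,6,7$ & $\tau^{11}g^6\cdot(\De h_1)^{k-5}$ & \ref{prop:d23}, \ref{prop:rest}\\
\end{longtable}

\begin{longtable}{llllllll}
\caption{Classes $\tau^ng^iy'$ in the degree of $\kb\alpha[y]$. A row of shape $h_2$ applies to each generator that is a multiple of the monomial shown.\label{tab:room}}\\
\toprule
$\alpha$ & $y$ & $k$ & $y'$ & $n$ & $\rho(y)$ & $\rho(y')$ & \\
\midrule\endfirsthead
\bottomrule\endfoot
$2$ & $\De^kh_2$ & $0,1,2,4,5,6$ & $\De^kh_1^3$ & $1$ & $2$ & $3$ & \\
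$2$ & $\De^2h_2d$ & & $\De h_1$ & $3$ & $2$ & $11$ & \\
$2$ & $\De^4h_1c$ & & $\De h_1$ & $7$ & $2$ & $11$ & \\
$2$ & $\De^kh_2^2$ & $2,6$ & $\De^{k-2}d$ & $4$ & $2$ & $6$ & \\
$2$ & $\De^6h_2^2$ & & $\De^2h_1^2$ & $10$ & $2$ & $11$ & $*$\\
$2$ & $\De^4d$ & & $\De^2h_1^2$ & $6$ & $6$ & $11$ & $*$\\
\midrule
$\eta$ & $\De^4c$ & & $\De h_1$ & $7$ & $4$ & $11$ & \\
$\eta$ & $\De^kh_1c$ & $1,5$ & $\De^{k-1}d$ & $1$ & $4$ & $6$ & \\
$\eta$ & $\De^5h_1c$ & & $\De^2h_1^2$ & $7$ & $4$ & $11$ & \\
$\eta$ & $\De^kh_2d$ & $2,6$ & $\De^{k-1}h_1^2$ & $3$ & $2$ & $5$ & \\
$\eta$ & $\De^kh_2$ & $1,2,5,6$ & $\De^{k-1}c$ & $2$ & $2$ & $4$ & \\
$\eta$ & $\De^4h_2$ & & $1$ & $9$ & $2$ & $11$ & \\
$\eta$ & $\De^kh_1^3$ & $1,2,5,6$ & $\De^{k-1}c$ & $1$ & $3$ & $4$ & \\
$\eta$ & $\De^4h_1^3$ & & $1$ & $8$ & $3$ & $11$ & \\
$\eta$ & $\De^kh_1d$ & $1,5$ & $2\De^{k-1}$ & $2$ & $4$ & $6$ & \\
$\eta$ & $\De h_1d$ & & $1$ & $2$ & $4$ & $11$ & \\
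\end{longtable}

\begin{longtable}{lllll}
\caption{Hidden extensions. The last column gives the class whose differential produces the extension.\label{tab:hidden}}\\
\toprule
type & source & $k$ & target & reason\\
\midrule\endfirsthead
\bottomrule\endfoot
$2$ & $2\De^kh_2$ & $0,2,4,6$ & $\tau\De^kh_1^3$ & $4\De^{k+1}$\\
$2$ & $2\De^kh_2$ & $1,5$ & $\tau\De^kh_1^3$ & $2\De^{k+1}$\\
$2$ & $\De^kh_2^2$ & $2,6$ & $\tau^4\De^{k-2}dg^2$ & $2\De^{k+1}h_2$\\
$2$ & $\De^4d$ & & $\tau^6\De^2h_1^2g^3$ & Proposition \ref{prop:110}\\
\midrule
$\eta$ & $2\De^kh_2$ & $1,5$ & $\tau^2\De^{k-1}cg$ & $\De^{k+1}h_1$\\
$\eta$ & $\De^kh_2$ & $2,6$ & $\tau^2\De^{k-1}cg$ & $\De^{k+1}h_1$\\
$\eta$ & $\De^4h_2$ & & $\tau^9g^5$ & $\De^5h_1$\\
$\eta$ & $\De^kh_1d$ & $1,5$ & $2\tau^2\De^{k-1}g^2$ & $\De^{k+2}h_1c$\\
$\eta$ & $\tau^2\De^4cg$ & & $\tau^9\De h_1g^5$ & $\De^6h_1^2$\\
$\eta$ & $\De^5h_1c$ & & $\tau^7\De^2h_1^2g^4$ & $\De^7h_1^3$\\
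$\eta$ & $\De^6h_2d$ & & $\tau^3\De^5h_1^2g^2$ & $\De^7h_1d$\\
\midrule
$\nu$ & $4\De^k$ & $0,2,4,6$ & $\tau\De^kh_1^3$ & $4\De^{k+1}$\\
$\nu$ & $\De h_1$ & & $\tau^2cg$ & $\De^2h_1$\\
$\nu$ & $\De^2h_1^2$ & & $\tau^2\De h_1cg$ & $\De^3h_1^2$\\
$\nu$ & $\De^kc$ & $1,5$ & $\tau^2\De^{k-1}h_1dg$ & $\De^{k+1}c$\\
$\nu$ & $\De^kh_1d$ & $1,5$ & $\tau^3\De^{k-1}h_1^2g^2$ & $\De^{k+1}h_1d$\\
$\nu$ & $2\De^kh_2$ & $2,6$ & $\tau^4\De^{k-2}dg^2$ & $2\De^{k+1}h_2$\\
$\nu$ & $\De^kh_1c=\De^kh_2^3$ & $2,6$ & $2\tau^4\De^{k-2}g^3$ & $\De^{k+1}h_1c$\\
$\nu$ & $\De^kh_1^{k-3}$ & $4,5,6$ & $\tau^9(\De h_1)^{k-4}g^5$ & $\De^{k+1}h_1^{k-3}$\\
\end{longtable}

\end{document}
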